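\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\fd}{\mathfrak{d}}

\begin{document}
\title[Dynamical stabilization of transonic shocks by friction]
{Dynamical stabilization of transonic shocks\\ by friction in compressible Euler flows\\ through three-dimensional ducts}
\author{Claude}
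\date{Autonomous unpublished manuscript}

\begin{abstract}
According to Fanno's theory, friction holds a normal shock at a definite place in a straight duct. We prove that this flow is nonlinearly and exponentially stable for the unsteady non-isentropic Euler system in three space dimensions, with periodic cross-section and prescribed back pressure. For air, this holds for every shock of Mach number at most $3/2$, whatever the size of the duct and the distribution of friction. If the friction is uniform and the friction factor is below a threshold determined by the gas and the inlet Mach number, it holds for all shocks, in ducts of any length short of choking. Some restriction is necessary: concentrated friction can give a strong shock an oscillatory growing mode. The proofs use unknowns in which friction disappears from the linearized equations and the energy flux is monotone along the duct.
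\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}
This paper concerns a question raised by Yuan and Zhao \cite{YZ}. Normal shocks are seen to stand in straight ducts. For the steady Euler system, however, the position of such a shock is undetermined, and a generic change of the back pressure destroys it \cite{CY}. Does friction account for the observed stability? For a model with friction, it was shown in \cite{YZ} that a planar shock satisfying a non-resonance hypothesis, the S-Condition, persists under \emph{steady} three-dimensional perturbations of the boundary data. That theorem belongs to a large steady theory, which starts with \cite{CF} and also treats divergent nozzles \cite{LXYin,LXY,WX} and external forces \cite{WY,WZZ}.

To be observed, a shock should also attract nearby \emph{unsteady} flows. Dynamical stability in divergent nozzles was proved by Liu \cite{Liu}, Xin and Yin \cite{XY}, and Rauch, Xie and Xin \cite{RXX}. Recently Ohnawa and Suzuki \cite{OS} included a sonic throat, and Qu, Wang, Yu and Zhang \cite{QWYZ} treated time-periodic shocks of the full Euler system in slowly expanding nozzles. All these theorems concern quasi-one-dimensional or symmetric flows. For non-planar perturbations, the nonlinear results on shocks in ducts that we know of are local in time \cite{FHXX,Majda,Met}. The purpose of this work is to prove global stability in three dimensions, with friction as the only stabilizing mechanism. Neither the shock nor the variation of the flow along the duct is assumed small.

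There are three difficulties. First, one has to exclude unstable eigenvalues, at every transverse wave number, of a non-selfadjoint system with variable coefficients. Second, a corrugated shock feeds vorticity into the flow, so it is not a dissipative boundary for the usual energy. Third, sound is trapped. A ray with frequency $\omega$ and transverse wave vector $k$ stays in the set $(c^2-u^2)|k|^2\le\omega^2$, and $c^2-u^2$ decreases behind the shock. Some rays therefore bounce forever between a turning point and the exit, and the shock cannot absorb them.

Our starting point is Lemma \ref{lem:struct}: in suitable unknowns, the linearized system is symmetric, has no zeroth-order term, and has a strictly monotone flux matrix. This damps every ray and settles the planar modes. The other modes are treated by two virial inequalities, and by a symmetrizer which is a polynomial in the symbol of the system.

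Several tools are borrowed. Microlocal symmetrizers are due to Kreiss \cite{Kreiss} and, for shocks, to Majda \cite{Majda}. The sign of the entropy flux at a planar shock is a linear counterpart of the relative entropy estimates in \cite{LV}. The compensating matrix in Lemma \ref{lem:sym} follows Shizuta and Kawashima \cite{SK}, and is obtained by the duality argument of \cite{Rantzer}. Lemma \ref{lem:seq} adapts an argument of Datko \cite{Datko}. The instability in Theorem \ref{thm3} is a vortical-acoustic cycle, of the kind Foglizzo \cite{Fog} described for accretion shocks.

Below we pose Problem (T) and state the results. Section \ref{sec2} rewrites the problem in the new unknowns. Section \ref{sec3} studies the eigenvalues of the linearized problem. Section \ref{sec4} passes from spectral to nonlinear stability.

\subsection{The unsteady transonic shock problem}
The duct is $(0,L)\times\T$, where $\T=\R^2/(2\pi\ell\Z)^2$, with coordinates $(x,y)$. As in \cite{CY,YZ}, reflection reduces a square duct of side $\pi\ell$ to this case when the data have the corresponding symmetries. We write $\nabla=\nabla_y$ and $\p=(\p_t,\nabla)$.

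The gas is polytropic, and $1<\gamma\le3$ throughout. It has density $\rho$, pressure $p$ and velocity $w=(u,v)\in\R\times\R^2$. The sonic speed, Bernoulli function and normalized entropy are given by
\[
c^2=\frac{\gamma p}{\rho},\qquad B=\frac{|w|^2}{2}+\frac{c^2}{\gamma-1},\qquad s=\frac{\log(p\rho^{-\gamma})}{\gamma(\gamma-1)}.
\]
The state $U=(p,u,v,s)$ obeys
\begin{equation}\label{euler}
\begin{gathered}
\rho_t+\di(\rho w)=0,\qquad (\rho B-p)_t+\di(\rho Bw)=0,\\
(\rho w)_t+\di(\rho w\otimes w)+\operatorname{grad}p=-\mu(x)\rho u^2\,(1,0,0)^\top,
\end{gathered}
\end{equation}
where the friction coefficient $\mu$ is smooth and positive on $[0,L]$. The force has the same form as in \cite{YZ}, but the energy equation differs. There the work of friction is removed from the gas. Here it stays in the gas as heat, as in the classical adiabatic Fanno flow \cite{Shapiro}.

\begin{definition}
A \emph{transonic shock solution} $(U^-,U^+;\psi)$ consists of a front $x=x_b+\psi(t,y)$, a classical solution $U^-$ of \eqref{euler} with $u>c$ to its left, and a classical subsonic solution $U^+$ with $u>0$ to its right. On the front we require $[p]>0$ and the Rankine--Hugoniot (R--H) conditions
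\begin{equation}\label{RH}
[m]=0,\qquad [mu+p]=0,\qquad [v+u\nabla\psi]=0,\qquad [B-u\psi_t]=0.
\end{equation}
Here $m=\rho(u-v\cdot\nabla\psi-\psi_t)$, and $[\,\cdot\,]$ is the right trace minus the left trace.
\end{definition}

We prescribe the incoming flow, the back pressure and the initial state:
\begin{equation}\label{data}
U^-|_{x=0}=U_{\rm en},\qquad p^+|_{x=L}=p_{\rm ex},\qquad (U^\pm,\psi)|_{t=0}=(U_I^\pm,\psi_I).
\end{equation}

\medskip
\fbox{\parbox{0.90\textwidth}{Problem (T): Find a transonic shock solution satisfying \eqref{data} for all $t\ge0$, and determine its behavior as $t\to\infty$.}}

\subsection{Main results}
A \emph{background solution} $U_b=(U_b^-,U_b^+;0)$ is a transonic shock solution which depends only on $x$, has $v=0$, and has its shock at $x_b\in(0,L)$. In it $\rho u$ and $B$ are constant, and with $M=u/c$,
\begin{equation}\label{fanno}
u'=\frac{\gamma\mu M^2}{1-M^2}\,u.
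\end{equation}
The Mach number moves toward $1$ on both sides of the shock. We assume $M(L)<1$, that is, the duct is not choked. Let $M_->1$ be the Mach number just ahead of the shock. Both branches extend smoothly a distance $h_b>0$ beyond $x_b$.

We call the data \eqref{data} \emph{admissible of size $\ve$} if they are smooth, satisfy the usual compatibility conditions of all orders at $t=0$, and
\[
\norm{U_I^\pm-U_b^\pm}_{C^8}+\norm{\psi_I}_{C^8}+\norm{U_{\rm en}-U_b^-(0)}_{C^8}+\norm{p_{\rm ex}-p_b^+(L)}_{C^8}\le\ve.
\]
The last two norms are taken over $[0,\infty)\times\T$, and $U_I^-$ is given on $[0,x_b+h_b]\times\T$. Set $\Omega=(x_b,L)\times\T$, $\Omega_j=(j,j+1)\times\Omega$ and $\Sigma_j=(j,j+1)\times\T$. We measure the subsonic flow on $\Omega$ by
\begin{equation}\label{flat}
\hat U(t,x,y)=(U^+-U_b^+)\Big(t,\;x+\frac{L-x}{L-x_b}\psi(t,y),\;y\Big).
\end{equation}

\begin{theorem}\label{thm1}
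Suppose that a background solution satisfies one of the following.
\begin{itemize}
\item[(a)] $M_-\le\sqrt2$, or $\gamma\ge7/5$ and $M_-\le3/2$.
\item[(b)] $\mu$ is constant, $M_-\le\bar M$ and $\mu\ell\le\varkappa$. Here $\bar M>1$ is arbitrary, and $\varkappa>0$ depends only on $\gamma$ and $\bar M$.
\item[(c)] $\ell\le\ell_0$, where $\ell_0>0$ depends on the one-dimensional flow $U_b$.
\end{itemize}
Then there are $\ve_0,\delta,C_*>0$, depending on $U_b$ and $\ell$, with the following properties for admissible data of size $\ve\le\ve_0$.
\begin{itemize}
\item[1)] Problem (T) has a unique smooth solution for all $t\ge0$, and
\begin{equation}\label{bound}
\norm{U^--U_b^-}_{C^5}+\sup_{j\ge0}\big(\|\hat U\|_{H^4(\Omega_j)}+\norm{\psi}_{H^5(\Sigma_j)}\big)\le C_*\ve.
\end{equation}
\item[2)] If two such solutions have the same boundary data for $t\ge T$, then their supersonic parts coincide after a finite time, and
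\begin{equation}\label{decay}
\|\hat U^{(1)}-\hat U^{(2)}\|_{C^1(\Omega_j)}+\|\psi^{(1)}-\psi^{(2)}\|_{C^2(\Sigma_j)}\le C_*\ve\,e^{-\delta(j-T)}.
\end{equation}
\item[3)] If the boundary data do not depend on $t$ for $t\ge T$, the solution converges at this rate to a steady transonic shock solution determined by these data. For unperturbed boundary data the limit is $U_b$, with no shift of the shock.
\end{itemize}
\end{theorem}

\begin{remark}
Case (a) puts no restriction on $\mu(x)$, $L$ or $\ell$. For air, it covers roughly the range in which experiments show a single shock rather than a shock train \cite{MMK}. In case (b), $\mu\ell$ is a fixed multiple of the dimensionless friction factor, which is small in practice. Since $M_-$ is less than the inlet Mach number, one threshold serves all shock positions and all lengths short of choking. The total friction $\mu L$ need not be small.
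\end{remark}

\begin{remark}
Small steady boundary data can be switched on smoothly, starting from $U_b$. Part 3) therefore also gives the existence of perturbed steady shocks, which is the type of stability studied in \cite{YZ}.
\end{remark}

Theorem \ref{thm1} follows from a criterion valid for all background solutions. It involves the \emph{D-Condition} of Definition \ref{def:D}, which says that the linearized problem has no eigenvalue with nonnegative real part.

\begin{theorem}\label{thm2}
The conclusions of Theorem \ref{thm1} hold for every background solution satisfying the D-Condition.
\end{theorem}

The bound on the strength in case (a) cannot simply be dropped.

\begin{theorem}\label{thm3}
Let $r=\rho_-/\rho_+$ be the density ratio of a normal shock, and suppose that
\begin{equation}\label{strong}
M_-^2(1+r)<2(M_-^2-1)(1-r).
\end{equation}
This holds for large $M_-$ if $\gamma<2$, and for all $M_-\ge3$ if $\gamma=7/5$. Then for each $\ell>0$ there are $L$, a smooth positive $\mu$, and a background solution with this shock, whose linearized problem has a non-real eigenvalue with positive real part.
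\end{theorem}

\begin{remark}
We shall see that no background solution has an unstable planar mode or a zero eigenvalue. So neither one-dimensional nor steady analysis detects the instability of Theorem \ref{thm3}. We do not decide whether strong shocks are stable in \emph{wide} ducts with uniform friction, and the constant $\varkappa$ is not computed.
\end{remark}

\section{Reformulation of Problem (T)}\label{sec2}
For a Hermitian matrix $X$ we write $X[W]=\langle XW,W\rangle$. For any matrix, $\re X=(X+X^*)/2$.

\subsection{The background solution}
Put $\Gamma=\gamma-1$ and $\beta=\Gamma/(\gamma+1)\in(0,\frac12]$. We choose the units of time and density so that $\rho u=1$ and $B=1/(2\beta)$ in the background. This does not change $\mu$, and Prandtl's relation becomes $u_-u_+=1$.

\emph{From now on $u$ and $c$ denote the subsonic background values.} Set
\[
\tau=\frac{u^2}{c^2},\qquad g=\frac1{c^2-u^2}.
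\]
Bernoulli's law and \eqref{fanno} give
\begin{gather}
(1-\beta)c^2=1-\beta u^2,\qquad c^{-2}=1-\beta+\beta\tau,\qquad g(1-u^2)=1-\beta,\label{id1}\\
gu^2=\frac{\tau}{1-\tau}=g-1+\beta,\qquad gc^2=\frac1{1-\tau}=g+\beta,\label{id2}\\
\tau'=\frac{\gamma(\gamma+1)\mu\tau^2}{c^2(1-\tau)},\qquad s_b'=\mu\tau.\label{id3}
\end{gather}
Thus $u,\tau,g$ increase, $c$ decreases, and $u<1<c$. We write $\tau_0,g_0,c_0,\mu_0$ for the values at $x_b$. The normal shock relations give
\[
u(x_b)^2=r,\qquad g_0=\frac{M_-^2}{M_-^2-1}>1.
\]

\subsection{Linearization of the Euler system}
Let
\[
a=\frac{p^+-p_b^+}{\gamma p_b^+},\qquad \nu=\frac{u^+-u}{u},\qquad \sigma=s^+-s_b^+,\qquad v=v^+.
\]
Our unknown is $W=(z,q,b,v)$, where
\begin{equation}\label{var}
q=\nu+a-\Gamma\sigma,\qquad b=c^2(\tau\nu+a+\sigma),\qquad \tau z=q-b+\gamma\sigma.
\end{equation}
To first order, $q$ and $b$ are the perturbations of $\rho u$ and $B$, and $z$ measures the change in the distance to choking. The inverse formulas are
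\begin{equation}\label{inv}
\nu=gu^2z+\beta b,\qquad \gamma\sigma=\tau z-q+b,\qquad a=(1-\beta)b-\tau gu^2z-\sigma.
\end{equation}
We regard $a,\nu,\sigma$ as $x$-dependent linear functionals of $W$. Define real symmetric matrices $A_0$, $A=(A_1,A_2)$ and $F$ by
\begin{equation}\label{forms}
\begin{gathered}
A_0[W]=\frac{\gamma}{u\tau}\Big(|a|^2+\tau|\nu|^2+\Gamma|\sigma|^2+\frac{|v|^2}{c^2}\Big),\qquad
A_j[W]=\frac{2\gamma}{u\tau}\re(a\bar v_j),\\
F[W]=-uA_0[W]-\frac{2\gamma}{\tau}\re(a\bar\nu).
\end{gathered}
\end{equation}
They depend on $x$ only through $\tau$. The matrix $A_0$ is positive, $F$ is invertible, and
\begin{equation}\label{exit}
F\ \text{is negative definite on}\ \{a=0\}.
\end{equation}

\begin{lemma}\label{lem:struct}
With $\mathsf D=\p_t+u\p_x$, the linearized Euler system is
\begin{equation}\label{lin}
\mathsf Dq=\nu_t-\nabla\cdot v,\quad \mathsf Db=c^2a_t,\quad \tau\mathsf Dz=\mathsf Dq-\mathsf Db,\quad \mathsf Dv=-c^2\nabla a,
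\end{equation}
and it implies $\gamma\mathsf D\sigma=u\tau'z$. It is equivalent to
\begin{equation}\label{sym}
A_0W_t-FW_x+A\cdot\nabla W=0.
\end{equation}
Let $\alpha=\gamma\tau/(1-\tau)-\Gamma\tau$ and $\alpha_\tau=\dd\alpha/\dd\tau$. Then
\begin{align}
F[W]&=\alpha|z|^2-2\beta\re(z\bar b)-\frac{|q|^2}{\tau}-\Big(\frac{\Gamma-\gamma\beta^2}{\tau}+\gamma\beta^2\Big)|b|^2-\frac{\gamma|v|^2}{u^2},\label{F}\\
F'[W]&=\tau'\Big(\alpha_\tau|z|^2+\frac{|q|^2+(\Gamma-\gamma\beta^2)|b|^2+\gamma(1-\beta)|v|^2}{\tau^2}\Big).\label{Fp}
\end{align}
Here $\alpha_\tau\ge(1-\tau)^{-2}$ and $\Gamma-\gamma\beta^2\ge2\beta$. In particular $F'$ is positive definite.
\end{lemma}

\begin{proof}
To first order, the relative perturbations of $\rho$ and $c^2$ are $a-\Gamma\sigma$ and $\Gamma(a+\sigma)$. The equations for $q$ and $v$ are then the linearized balances of mass and transverse momentum. Along particle paths, $B$ changes at the rate $p_t/\rho$, which gives the equation for $b$.

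The entropy changes at the rate $\mu(u^+)^3/(c^+)^2$. Since $s_b'=\mu\tau$ and $2+\Gamma\tau=(\gamma+1)/c^2$,
\[
\mathsf D\sigma=\mu u\tau\big(2\nu-\Gamma(a+\sigma)\big)=\mu u\tau\,\frac{\gamma+1}{c^2}(\nu-\beta b)=\frac{u\tau'z}{\gamma}.
\]
Applying $\mathsf D$ to $\tau z=q-b+\gamma\sigma$ gives the equation for $z$.

In the variables $(a,\nu,v,\sigma)$, the principal part of the system consists of
\[
\mathsf Da+u\nu_x+\nabla\cdot v,\qquad \tau\mathsf D\nu+ua_x,\qquad c^{-2}\mathsf Dv+\nabla a,\qquad \Gamma\mathsf D\sigma.
\]
Multiplying by $\gamma/(u\tau)$ and changing variables, we obtain \eqref{sym} up to a zeroth-order term. That term vanishes, because every constant $W$ solves \eqref{lin}.

Finally, $a+\nu=q+\Gamma\sigma$ and $q+\gamma\sigma=\tau z+b$, so
\[
\tau F[W]=\gamma(1-\tau)|\nu|^2-\Gamma|\tau z+b|^2-|q|^2-\gamma|v|^2/c^2.
\]
Inserting $\nu$ from \eqref{inv} gives \eqref{F}. Since $u^{-2}=(1-\beta)/\tau+\beta$, differentiation gives \eqref{Fp}.
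\end{proof}

\subsection{Linearization of the R--H conditions}
Let $\varphi=(u_--u_+)\psi$, with the background velocities at $x_b$, and keep $U^-=U_b^-$. Since $[\rho]=u_--u_+$, the first, third and fourth conditions in \eqref{RH} linearize to
\[
q=\varphi_t,\qquad v=\nabla\varphi,\qquad b=-\varphi_t.
\]
The background satisfies $(\rho u^2+p)'=-\mu u$ on each side. The second condition therefore gives $u(q+\nu+a/\tau)=-\mu_0\varphi$, that is,
\begin{equation}\label{sig0}
c_0^2\sigma=-(1-r)\varphi_t+\mu_0\sqrt r\,\varphi.
\end{equation}
By \eqref{var}, the linearized conditions at $x_b$ are
\begin{equation}\label{B}
\begin{gathered}
W=\mathsf B(\p)\varphi\triangleq\varphi_t\,e_1+\mu_0\varphi\,e_2+(0,0,0,\nabla\varphi),\\
e_1=(1+1/r,\,1,\,-1,\,0),\qquad e_2=(\gamma/\sqrt r,\,0,\,0,\,0).
\end{gathered}
\end{equation}
The vector $e_1$ has $\nu=2g_0-1$, $a=-2g_0\tau_0$ and $\sigma=-(1-r)/c_0^2$. Substitution in \eqref{forms} gives $F(x_b)[e_1]=\gamma g_0K/r$, where
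\begin{equation}\label{K}
K=\frac{(g_0-1+\beta)(4g_0^2-g_0-\beta)-2\beta(1-\beta)}{g_0^2(g_0+\beta)}.
\end{equation}
The numerator increases with $g_0$ and equals $\beta(1+\beta)$ at $g_0=1$. Hence $K>0$.

\subsection{Problem (T1)}
For the nonlinear problem, we define $W$ by \eqref{var} and pull it back to $\Omega$ as in \eqref{flat}. The Euler system is symmetric hyperbolic in $(p,u,v,s)$, and these changes of variables preserve symmetry. Since $F(x_b)$ is invertible, the implicit function theorem solves \eqref{RH} for the right state. Let $V^-$ be the trace of $U^--U_b^-$ on the front. We obtain
\begin{equation}\label{T1}
\begin{cases}
\mathcal LW\triangleq\mathcal A_0W_t-\mathcal FW_x+\mathcal A\cdot\nabla W=Q&\text{in }\Omega,\\
W=\mathsf B(\p)\varphi+Q_0&\text{at }x=x_b,\\
a=(p_{\rm ex}-p_b^+)/(\gamma p_b^+)&\text{at }x=L.
\end{cases}
\end{equation}
The real symmetric matrices $\mathcal A_0,\mathcal F,\mathcal A_j$ are smooth functions of $(x,W,\psi,\p\psi)$. They equal $A_0,F,A_j$ when $(W,\psi,\p\psi)=0$. The higher-order terms are smooth functions
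\[
Q(x,W,\psi)=O(|W|^2),\qquad Q_0(\psi,\p\psi,V^-)=O(|\psi|^2+|\p\psi|^2+|V^-|).
\]

\medskip
\fbox{\parbox{0.90\textwidth}{Problem (T1): Given the supersonic flow $U^-$, find a small solution $(W,\psi)$ of \eqref{T1} with the prescribed initial values.}}

\section{A linear eigenvalue problem with a monotone flux}\label{sec3}
A normal mode has $\varphi=e^{\lambda t+ik\cdot y}$. Its amplitude solves
\begin{equation}\label{ode}
FW'=(\lambda A_0+ik\cdot A)W,\qquad W(x_b)=\mathsf B(\lambda,ik).
\end{equation}
Let $\Delta(\lambda,k)$ be the value of $a$ at $x=L$. This is an entire function of $\lambda$, and its zeros are the eigenvalues.

\begin{definition}\label{def:D}
A background solution satisfies the \emph{D-Condition} if $\Delta(\lambda,k)\ne0$ whenever $\re\lambda\ge0$ and $k\in\ell^{-1}\Z^2$.
\end{definition}

\subsection{Reduction to imaginary eigenvalues}
\begin{lemma}\label{lem:red}
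Suppose $\re\lambda\ge0$ and $\Delta(\lambda,k)=0$. Then $F[W]\le0$ on $[x_b,L]$, and
\begin{equation}\label{budget}
\int_{x_b}^LF'[W]\,\dd x\le\frac{\gamma|k|^2}{r},\qquad g_0K|\lambda|^2<|k|^2.
\end{equation}
In particular $k\ne0$. Moreover, for the same $k$, the duct cut off at some $L'\in(x_b,L]$ has an eigenvalue on the imaginary axis.
\end{lemma}

\begin{proof}
By \eqref{ode}, $(F[W])'=F'[W]+2(\re\lambda)A_0[W]\ge F'[W]\ge0$. At $x=L$ we have $F[W]\le0$ by \eqref{exit}. At $x_b$, with $\alpha_0=\alpha(\tau_0)$,
\begin{equation}\label{F0}
F[W]=\frac\gamma r\big(g_0K|\lambda|^2+\gamma\alpha_0\mu_0^2-|k|^2\big)+2\mu_0(\re\lambda)\langle Fe_1,e_2\rangle.
\end{equation}
Formula \eqref{F} shows that $\langle Fe_1,e_2\rangle>0$. This proves the first assertions.

Now move the exit from $L$ to $x_b$. The zeros in $\re\lambda\ge0$ stay bounded by \eqref{budget}. When the exit is at $x_b$ there are none, since $a<0$ on both $e_1$ and $e_2$. By the argument principle, a zero lies on the imaginary axis for some exit in $(x_b,L]$.
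\end{proof}

\subsection{Two virial inequalities}
Let $\lambda=i\omega$ with $\omega$ real. In this subsection and the next, we multiply $W$ by $\exp(i\omega\int_{x_b}^x\dd x/u)$. This replaces $\mathsf D$ by $u\,\dd/\dd x$ and changes no Hermitian form. Put $P=-a$. By \eqref{lin} and \eqref{B}, we have $b=-i\omega\Phi$ and $v=ik\Phi$, where $\Phi(x_b)=1$ and
\begin{equation}\label{sys}
\begin{gathered}
u\Phi'=c^2P,\qquad u\tau z'=i\omega(\nu+c^2P)+|k|^2\Phi,\qquad \gamma\sigma'=\tau'z,\\
P=-(1-\beta)b+\tau gu^2z+\sigma.
\end{gathered}
\end{equation}
If $\omega=0$, then $\Phi,z,\sigma$ start positive and stay positive. Hence $\Delta(0,k)\ne0$ for every background solution and every $k$. For general $\omega$, and a constant $\varpi\ge0$, define
\[
I=\re(\bar\Phi z),\qquad J=\re(\bar\Phi P)-\varpi(\re\Phi+|\Phi|).
\]

\begin{lemma}\label{lem:vir}
Wherever $|\Phi|\ge1$ and $I\ge0$,
\begin{align}
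u\tau I'&\ge|\Phi|^2\Big(|k|^2-g\omega^2-\frac{|\sigma|^2}{4\tau g}\Big),\label{I}\\
u(1-\tau)J'&\ge|\Phi|^2\Big(\tau(|k|^2-g\omega^2)-|\omega||\sigma-\varpi|-\frac{\varpi^2}{g}\Big).\label{J}
\end{align}
\end{lemma}

\begin{proof}
Since $i\omega\bar\Phi=\bar b$, we have $u\tau I'=u^2\re(\bar Pz)+\re\big(\bar b(\nu+c^2P)\big)+|k|^2|\Phi|^2$. Inserting $P$ and $\nu$ and using \eqref{id2}, we find
\[
u\tau I'=\tau g\Big|u^2z+c^2b+\frac{\sigma}{2\tau g}\Big|^2+(|k|^2-g\omega^2)|\Phi|^2-\frac{|\sigma|^2}{4\tau g}.
\]
This gives \eqref{I}.

Next differentiate the formula for $P$, and use $\tau\nu=P-\sigma+b/c^2$. The result is
\[
u(1-\tau)P'=i\omega(2P-\sigma)+\Big(\frac{\omega^2}{c^2}+\tau|k|^2\Big)\Phi+\kappa z,
\]
where $\kappa=u(1-\tau)\big(\tau^2/(1-\tau)+\tau/\gamma\big)'>0$. Let $e=1+\Phi/|\Phi|$. Then $(\re\Phi+|\Phi|)'=\re(\bar e\Phi')$ and $\re(\bar be)=\re\bar b$. Completing the square, with $g-c^{-2}=\tau g$, we get
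\begin{align*}
u(1-\tau)J'={}&\frac1g\Big|P+gb-\frac{\varpi e}2\Big|^2+\tau(|k|^2-g\omega^2)|\Phi|^2\\
&-\re\big(\bar b(\sigma-\varpi)\big)-\frac{\varpi^2|e|^2}{4g}+\kappa I.
\end{align*}
As $|e|\le2$, this gives \eqref{J}.
\end{proof}

We shall use the lemma as follows. Suppose $I$ and $J$ are positive at $x_b$, and let $[x_b,x_*]\subset[x_b,L]$ be the largest interval on which both are nonnegative. On it $|\Phi|\ge1$, since $u(|\Phi|^2)'=2c^2\re(\bar\Phi P)\ge0$. If the brackets in \eqref{I} and \eqref{J} are positive on this interval, then $x_*=L$ and $J(L)>0$. Hence $\Delta(i\omega,k)=-P(L)\ne0$, up to the unimodular factor introduced above.

\subsection{Shocks of moderate strength}
\begin{proposition}\label{prop:a}
The D-Condition holds in case (a) of Theorem \ref{thm1}.
\end{proposition}

\begin{proof}
\emph{Step 1: constants.} The hypothesis says that $g_0\ge2$, or that $g_0\ge9/5$ and $\beta\ge1/6$. Write \eqref{K} as
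\[
K=4-\frac4{g_0+\beta}-\frac{g_0-1+\beta}{g_0^2}-\frac{2\beta(1-\beta)}{g_0^2(g_0+\beta)}.
\]
For $g_0\ge9/5$ and $0\le\beta\le1/2$, both partial derivatives of $K$ are at least
\[
4(g_0+\beta)^{-2}-g_0^{-2}-2g_0^{-3}>0.
\]
The number $r=1-(1-\beta)/g_0$ also increases in both variables. Evaluating at $(g_0,\beta)=(2,0)$ gives $K\ge7/4$ and $r\ge1/2$ in the first case. Evaluating at $(9/5,1/6)$ gives $K\ge8/5$ and $r\ge29/54$ in the second. In both cases,
\begin{equation}\label{num}
\begin{gathered}
rg_0(K-1)-(1-r)\ge\tfrac19,\qquad r(1-K^{-1})\ge\tfrac15,\\
3\gamma rg_0^2(g_0+\beta)\ge12,\qquad \gamma g_0\ge2,\qquad \gamma g_0r>1.
\end{gathered}
\end{equation}

By Lemma \ref{lem:red}, it suffices to rule out $\Delta(i\omega,k)=0$ for an arbitrary exit $L$. Suppose there is such a zero, so that $F[W]\le0$ on $[x_b,L]$. By \eqref{F0},
\[
|k|^2=g_0K\omega^2+X_1+X_2,\qquad X_1=\gamma\alpha_0\mu_0^2>0,\qquad X_2\ge0.
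\]
Let $\sigma_0=\sigma(x_b)$, and take $\varpi=\re\sigma_0=\mu_0\sqrt r/c_0^2$. Then
\[
I(x_b)=\gamma\mu_0/\sqrt r>0,\qquad J(x_b)=\varpi(\gamma g_0r-1)>0.
\]
We work on the interval $[x_b,x_*]$ described above.

\emph{Step 2: the mode stays away from its turning point.} Put $\mathcal E=F[W]+\gamma|k|^2/u^2$. Then
\[
\mathcal E\le\frac{\gamma|k|^2}{u^2},\qquad \mathcal E(x_b)=\frac\gamma r(g_0K\omega^2+X_1).
\]
Since $|v|\ge|k|$, formulas \eqref{Fp} and \eqref{F} give
\begin{equation}\label{E}
\mathcal E'\ge\tau'\alpha_\tau|z|^2,\qquad \mathcal E\le(\alpha+\beta/2)|z|^2\le(1-\tau)\alpha_\tau|z|^2.
\end{equation}
For the last inequality, note that $(1-\tau)\alpha_\tau=\alpha+1+2\Gamma\tau$.

Thus $(1-\tau)\mathcal E=\mathcal E/(gc^2)$ is nondecreasing. By \eqref{id1}, $u^2c^2$ is increasing, because $\beta\le1/2$ and $u<1$. Therefore
\[
|k|^2\ge\frac{u^2\mathcal E}{\gamma}\ge\frac g{g_0}(g_0K\omega^2+X_1).
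\]
This implies $g\omega^2\le g_0\omega^2+X_2/K$, that is,
\begin{equation}\label{ell}
|k|^2-g\omega^2\ge g_0(K-1)\omega^2+X_1+(1-K^{-1})X_2.
\end{equation}

\emph{Step 3: the entropy.} By \eqref{E}, $\int\alpha_\tau|z|^2\,\dd\tau\le\mathcal E-\mathcal E(x_b)\le\gamma X_2/r$. Also $\int\dd\tau/\alpha_\tau\le(1-\tau_0)^3/3$. The Cauchy--Schwarz inequality, applied to $\gamma\sigma'=\tau'z$, gives
\[
c_0^4|\sigma-\sigma_0|^2\le\frac{X_2}{3\gamma rg_0^2(g_0+\beta)}\le\frac{X_2}{12}.
\]
From \eqref{sig0} and $\alpha_0\ge g_0r$ we also have
\[
c_0^2|\sigma_0-\varpi|=(1-r)|\omega|,\qquad c_0^4\varpi^2\le\frac{X_1}{\gamma g_0}\le\frac{X_1}2.
\]

\emph{Step 4: the brackets.} We have $c_0\ge1$ and $4\tau g\ge4(g_0-1)>3$. Hence
\[
\frac{|\sigma|^2}{4\tau g}\le\frac{\omega^2}4+\frac{X_1}2+\frac{X_2}{12}<|k|^2-g\omega^2
\]
by \eqref{ell}. So the bracket in \eqref{I} is positive. The bracket in \eqref{J}, multiplied by $c^2$, is at least
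\begin{multline*}
r(|k|^2-g\omega^2)-(1-r)\omega^2-|\omega|\sqrt{X_2/12}-\frac{X_1}{2g_0}\\
\ge\frac{\omega^2}9+\frac{X_2}5-|\omega|\sqrt{X_2/12}+\frac{2X_1}9.
\end{multline*}
This is positive since $4/45>1/12$. Hence $\Delta(i\omega,k)\ne0$, a contradiction.
\end{proof}

\subsection{A symmetrizer for high frequencies}\label{sec34}
Here the background solution is arbitrary. For $\zeta=(\omega,k)\in\R^3\setminus\{0\}$, put
\[
G=F^{-1}(\omega A_0+k\cdot A),\quad N=uG+\omega,\quad \vartheta=\omega\nu-k\cdot v,\quad \fd=\omega^2-|k|^2/g.
\]
All the matrices $FG^j$ and $FN^j$, $j\ge0$, are real symmetric. By \eqref{lin}, the vector $NW$ has
\begin{equation}\label{N}
(q,b,v,\sigma)(NW)=(\vartheta,\ \omega c^2a,\ -c^2ak,\ 0).
\end{equation}
Consequently
\[
a(NW)=\frac{\omega a-\tau\vartheta}{1-\tau},\qquad \vartheta(NW)=\frac{\omega\vartheta-\fd a}{1-\tau}.
\]
This map of $(a,\vartheta)$ has determinant $(\omega^2+u^2|k|^2)/(1-\tau)>0$ and eigenvalues
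\[
\xi_\pm=\frac{\omega\pm\sqrt{\tau\fd}}{1-\tau}.
\]
So $\mathbb C^5$ is the direct sum of $\ker N=\{a=\vartheta=0\}$ and the two-dimensional range of $N$. The kernel consists of the entropy and vorticity waves, and the range of the sound waves. By the Cayley--Hamilton theorem, the projection on the range is
\[
\Pi=\frac{2\omega N-(1-\tau)N^2}{\omega^2+u^2|k|^2}.
\]

Put $F_a=F\Pi=\Pi^*F\Pi$. Then $F-F_a=(1-\Pi)^*F(1-\Pi)\le0$ by \eqref{exit}. From \eqref{forms} and \eqref{N},
\begin{equation}\label{FN}
(FN)[W]=-\frac{2\gamma}\tau\re(a\bar\vartheta).
\end{equation}
Polarizing this identity to compute $FN^2$, we obtain
\begin{equation}\label{Fa}
\begin{aligned}
\frac{\tau}{\gamma}(\omega^2+u^2|k|^2)F_a[W]&=-\tau|\vartheta|^2-2\omega\re(a\bar\vartheta)-\fd|a|^2\\
&=(1-\tau)\big(|\vartheta|^2+c^2|k|^2|a|^2\big)-|\vartheta+\omega a|^2.
\end{aligned}
\end{equation}
Finally, $\mathsf B(i\omega,ik)=iW_0+\mu_0e_2$, where the real vector $W_0=\omega e_1+(0,0,0,k)$ has
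\begin{equation}\label{W0}
a=-2g_0\tau_0\omega,\qquad \vartheta=(2g_0-1)\omega^2-|k|^2.
\end{equation}

\begin{lemma}\label{lem:sym}
Let $|\zeta|=1$ and $x_2\in(x_b,L)$. There is a matrix $H=\sum_{j=0}^2h_j(x)FG^j$, with smooth real $h_j$ and independent of $L$, with the following properties.
\begin{itemize}
\item[(i)] $H(x_b)[W_0]>0$, and $H\le F_a$ for $x\ge x_2$.
\item[(ii)] $H$ is negative definite on $\{a=0\}$ for $x\ge x_2$, and for all $x$ if $\omega\ne0$.
\item[(iii)] For each $\vs\ge0$ there is a smooth Hermitian $R(x)$ such that
\[
H'+2\vs\re(HF^{-1}A_0)+2\re(iRG)>0\quad\text{on }[x_b,L].
\]
\end{itemize}
\end{lemma}

\begin{proof}
We first choose $Y$ with $(F_a+Y)[W_0]>0$ at $x_b$. If $F_a[W_0]>0$, take $Y=0$.

This always happens when $\fd(x_b)\ge0$. Indeed, by homogeneity we may take $\omega=1$. Then $0\le\fd\le1$ and, with all quantities evaluated at $x_b$, $\vartheta=g-1+g\fd$. By \eqref{Fa} and \eqref{W0}, $-F_a[W_0]$ is a positive multiple of
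\[
\vartheta^2-4g\vartheta+4g^2\tau\fd.
\]
This is convex in $\fd$. It equals $-(g-1)(3g+1)<0$ at $\fd=0$, and $1-4g^2/(g+\beta)<0$ at $\fd=1$.

Otherwise $\fd(x_b)<0$, and \eqref{Fa} shows that $\vartheta(W_0)\ne0$. If $\omega\ne0$, then $(FN)[W_0]\ne0$, and we take for $Y$ a suitable real multiple of $FN$. If $\omega=0$, then $F_a[W_0]<0$, and we take $Y=-2F_a$. In these two cases, let $\chi(x)$ be a cutoff equal to $1$ near $x_b$ and supported in $\{x<x_2,\ \fd<0\}$. Set
\[
H=F_a+\chi Y+\eta(F-F_a).
\]
For small $\eta>0$ this satisfies (i). If $a(W)=0$, then $a$ vanishes on both $\Pi W$ and $(1-\Pi)W$. So (ii) follows from \eqref{exit} and \eqref{FN}.

For (iii), fix $x$ and put $\mathcal D=H'+2\vs\re(HF^{-1}A_0)$. Let $V$ be an eigenvector of $G$ with a real eigenvalue.

If $NV=0$, then $\Pi V=0$. Both $F_a$ and $\chi Y$ have the form $\Pi^*(\cdot)\Pi$, so their derivatives vanish as forms on $V$. Hence $H'[V]=\eta F'[V]$ and $HV=\eta FV$.

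If $NV\ne0$, then $\fd\ge0$, so $\chi Y$ vanishes near $x$. Since $(1-\Pi)V=0$, we get in the same way $H'[V]=F'[V]$ and $HV=FV$.

In both cases $\mathcal D[V]$ is a positive multiple of $(F'+2\vs A_0)[V]$, which is positive by Lemma \ref{lem:struct}.

Suppose that no Hermitian $R$ makes $\mathcal D+2\re(iRG)$ positive at $x$. By separation of convex sets, there is a Hermitian $Z\ge0$, $Z\ne0$, with $\operatorname{tr}(\mathcal DZ)\le0$ and $GZ=ZG^*$. Write $Z=XX^*$ with $X$ injective. The range of $X$ is invariant under $G$, so $GX=XS$ for some $S$. The relation $GZ=ZG^*$ says that $S$ is Hermitian. Diagonalizing $S$, we write $Z=\sum V_jV_j^*$, where the $V_j$ are eigenvectors of $G$ with real eigenvalues. Then $\operatorname{tr}(\mathcal DZ)>0$, a contradiction. A partition of unity in $x$ now gives a smooth $R$.
\end{proof}

The strict inequalities in the lemma persist, with the same $h_j$ and $R$, under small changes of $\zeta$ and $x_b$.

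\subsection{Shocks of arbitrary strength}
\begin{proposition}\label{prop:b}
The D-Condition holds in cases (b) and (c) of Theorem \ref{thm1}.
\end{proposition}

\begin{proof}
Consider (b). By Proposition \ref{prop:a}, we may assume $\sqrt2\le M_-\le\bar M$. Rescale $(t,x,y)$ so that $\mu=1$, which turns $\ell$ into $\mu\ell$. Equation \eqref{id3} is now autonomous. After a translation, all the subsonic branches are restrictions of one solution on $(-\infty,0)$ with $\tau(0-)=1$. The shock position $x_b$ ranges over a compact subset of $(-\infty,0)$.

By Lemma \ref{lem:red}, it suffices to exclude a sequence of shock positions $x_b^n$, exits $L_n<0$ and real frequencies $\zeta_n=(\omega_n,k_n)$ with $\Delta(i\omega_n,k_n)=0$ and $|k_n|\to\infty$. We may assume that
\[
x_b^n\to x_b,\qquad L_n\to L_\infty\in[x_b,0],\qquad \zeta_n/|\zeta_n|\to\zeta=(\omega,k).
\]

Suppose first that $\omega=0$ and $L_\infty=x_b$. Then $\omega_n=o(|k_n|)$. By \eqref{sig0}, \eqref{budget} and $\gamma\sigma'=\tau'z$, we have $|\sigma|=o(|k_n|)$ on $[x_b^n,L_n]$. With $\varpi=0$, both $I$ and $J$ are positive at the shock, and both brackets in Lemma \ref{lem:vir} are positive for large $n$. This is a contradiction.

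In the remaining cases fix $x_2\in(x_b,0)$, with $x_2<L_\infty$ if $\omega=0$. Take $H$ from Lemma \ref{lem:sym}, and put $2c_1=H(x_b)[W_0]>0$. Fix any $x_1\in(x_2,0)$, and take $R$ from (iii) on $[x_b,x_1]$, with $\vs=0$. Let $H_n$ be $H$ with $G$ evaluated at $\zeta_n/|\zeta_n|$. Let $W_n$ be the solution of \eqref{ode} divided by $|\zeta_n|$.

Since $H_nG$ is real symmetric, (iii) shows that $(H_n+R/|\zeta_n|)[W_n]$ increases on $[x_b^n,x_1]$ for large $n$. Its initial value tends to $2c_1$. Hence
\begin{equation}\label{cone}
(H_n+R/|\zeta_n|)[W_n]\ge c_1\quad\text{on }[x_b^n,x_1].
\end{equation}
By (ii), this forces $L_n>x_1$ for large $n$. Then \eqref{budget} gives $\int_{x_2}^{x_1}F'[W_n]\,\dd x\le C$, with $C$ independent of $n$ and $x_1$. In particular $W_n$ is bounded in $L^2(x_2,x_1)$.

By \eqref{inv} and \eqref{Fp}, we have $\tau'(|a|^2+|\nu|^2+|v|^2)\le CF'[W]$ on $[x_2,0)$. The second line of \eqref{Fa} therefore gives $\tau'F_a\le C(1-\tau)F'$. Now integrate \eqref{cone} against $\dd\tau/(1-\tau)$, and use $H_n+R/|\zeta_n|\to H\le F_a$. We get
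\[
c_1\log\frac{1-\tau(x_2)}{1-\tau(x_1)}\le C\limsup_{n\to\infty}\int_{x_2}^{x_1}F'[W_n]\,\dd x\le C',
\]
with $C'$ independent of $x_1$. This is false for $x_1$ near $0$, and (b) follows.

In case (c), the background solution is fixed and $L_n\le L$. The same argument with $x_1=L$ ends at \eqref{cone}, which forces $L_n>L$.
\end{proof}

\subsection{Unstable shocks}
\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $k\in\ell^{-1}\Z^2\setminus\{0\}$. First consider \eqref{ode} with $\tau\equiv\tau_0$ and $\mu_0=0$. Let $Z(\lambda,d)$ be the $z$-component of its solution at $x_b+d$. For $\lambda=i\omega$, with $\omega$ near a positive number at which $\fd>0$,
\[
Z=ie^{-i\omega d/u}\big(z_*+z_+e^{i\xi_+d/u}+z_-e^{i\xi_-d/u}\big).
\]
Here $z_*,z_\pm$ are the $z$-components of the projections of $W_0$ on the eigenspaces of $N$. They are analytic in $\omega$, and real for real $\omega$.

We compute their limits as $\fd\downarrow0$, using homogeneity to set $\omega=1$, so that $|k|^2\to g$. By \eqref{N}, the vector $(1-\Pi)W_0$ has $a=\vartheta=0$, $v=-kb$ and $c^2\sigma=-(1-r)$. Hence it has $\nu=-|k|^2b$ and $b=-(1-r)/(1+r|k|^2)$. By \eqref{inv} and \eqref{id2},
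\[
gr\,z_*\to1-r,\qquad gr(z_*+z_++z_-)=g(1+r).
\]
The $z$-component of $NW_0$ gives $\tau(\xi_+z_++\xi_-z_-)=\vartheta-c^2a\to g-1+2gr$. Therefore
\[
gr\sqrt{\tau\fd}\,(z_+-z_-)\to(g-1)r>0.
\]
So $z_\pm\to\pm\infty$. Condition \eqref{strong} reads $g(1+r)<2(1-r)$, and it gives $|z_++z_-|<z_*$ for small $\fd$.

We can thus fix a real $\omega_*>0$ at which $z_*,|z_+|,|z_-|$ satisfy the strict triangle inequalities and $\xi_+/\xi_-$ is irrational. Let $\dot\xi_\pm=\p_\omega\xi_\pm(\omega_*)$. For a small $\eta_*>0$, there are unimodular numbers $\theta_\pm$ such that the function
\[
\eta\mapsto z_*+z_+\theta_+e^{\dot\xi_+\eta}+z_-\theta_-e^{\dot\xi_-\eta}
\]
vanishes at $\eta_*$. It is not identically zero, since $\dot\xi_+>\max(0,\dot\xi_-)$.

By Kronecker's theorem, $e^{i\xi_\pm d/u}\to\theta_\pm$ along some sequence $d\to\infty$. Put $\lambda=i\omega_*+u\eta/d$. Hurwitz's theorem shows that, for a large $d$ in this sequence, $Z(\cdot,d)$ has an isolated non-real zero with $\re\lambda>0$.

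Let $L=x_b+d$. Choose a smooth $\tau(x)$ with $\tau'>0$, $\tau(x_b)=\tau_0$ and $\tau(L)=\tau_1<1$. Define $\mu$ by \eqref{id3}, and extend it smoothly and positively to a short supersonic section. Keeping $\tau_1$ fixed, let $\tau'(x_b)\to0$ and $\tau\to\tau_0$ in $L^1$. The coefficients of \eqref{ode} depend only on $\tau$, so $W(L)$ converges to the constant-coefficient solution, locally uniformly in $\lambda$. If we then let $\tau_1\to1$, formula \eqref{inv} gives $-(1-\tau_1)\Delta\to Z(\cdot,d)$. Hurwitz's theorem completes the proof.
\end{proof}

\section{Nonlinear stability of the transonic shock solution}\label{sec4}
We assume the D-Condition and prove Theorem \ref{thm2}. Together with Propositions \ref{prop:a} and \ref{prop:b}, this proves Theorem \ref{thm1}.

\subsection{A weighted estimate with perturbed coefficients}
Unmarked norms are $L^2$ norms.

\begin{proposition}\label{prop:lin}
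There is $\delta_1>0$ such that for each $\vs_1>0$ there are $\ve_1,C>0$ with the following property. Let $\mathcal L$ have real symmetric coefficients within $\ve_1$ of $(A_0,F,A)$ in $W^{1,\infty}(\R\times\Omega)$. Then for $-\delta_1\le\vs\le\vs_1$, and all smooth $W,\varphi$ compactly supported in time,
\begin{multline}\label{est}
\norm{e^{-\vs t}W}+\norm{e^{-\vs t}\varphi}_{H^1}\\
\le C\Big(\norm{e^{-\vs t}\mathcal LW}+\norm{e^{-\vs t}(W|_{x_b}-\mathsf B(\p)\varphi)}+\norm{e^{-\vs t}a|_L}\Big).
\end{multline}
\end{proposition}

\begin{proof}
Replace $(W,\varphi)$ by $e^{-\vs t}(W,\varphi)$. Put $D=-i\p$ and $\mathcal G(\zeta)=\mathcal F^{-1}(\omega\mathcal A_0+k\cdot\mathcal A)$. The problem becomes
\begin{gather*}
W_x=i\mathcal G(D)W+\vs\mathcal F^{-1}\mathcal A_0W+f,\\
W|_{x_b}=\mathsf B(\vs+\p_t,\nabla)\varphi+f_0,\qquad a|_L=f_1.
\end{gather*}
We must bound $\norm W+\norm\varphi_{H^1}$ by $\Lambda=\norm f+\norm{f_0}+\norm{f_1}$. The parameter $\vs$ multiplies only zeroth-order terms. So the estimate for one $\vs$ implies it, uniformly, for nearby values. It therefore suffices to treat a fixed $\vs\ge0$.

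\emph{Step 1: the symmetrizer.} Lemma \ref{lem:sym} and a partition of unity on $|\zeta|=1$ give smooth symbols $h_j(x,\zeta)$ and $R(x,\zeta)$. We extend them homogeneously, with degrees $-j$ and $-1$. For all $\zeta\ne0$, they satisfy $H(x_b)[W_0]>0$, (ii) at $x=L$, and (iii). We cut them off near $\zeta=0$.

Expand $\mathcal F\mathcal G(\zeta)^j=\sum_{|n|=j}S_n\zeta^n$ for $0\le j\le3$. The matrices $S_n(t,x,y)$ are real symmetric, and are within $C\ve_1$ of their background values in $W^{1,\infty}$. Define
\[
\mathcal H=\sum_{|n|\le2}S_n\,h_{|n|}(x,D)D^n,\qquad \mathcal I(x)=\re(\mathcal HW,W)+(R(x,D)W,W),
\]
with scalar products in $L^2(\R\times\T)$.

\emph{Step 2: high frequencies.} We use the Calder\'on--Coifman--Meyer commutator estimate \cite{CM}: if $h(D)$ is a Fourier multiplier of class $S^1_{1,0}$, then
\[
\norm{[h(D),S]W}\le C\norm S_{W^{1,\infty}}\norm W.
\]
It passes to $\R\times\T$ by localization. The background coefficients commute with all multipliers in $(t,y)$, so the commutators below are $O(\ve_1)$.

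The only term of order one in $\mathcal I'$ is $\re\big((\mathcal H+\mathcal H^*)\,i\mathcal G(D)W,W\big)$. Up to $O(\ve_1)\norm W^2$, it equals
\[
2\sum_{1\le|n|\le3}\re\big(iS_n\,h_{|n|-1}(x,D)D^nW,W\big).
\]
Each summand is $O(\ve_1)\norm W^2$, because $S_n$ is symmetric and the scalar multiplier is selfadjoint.

In all other terms of $\mathcal I'$, the coefficients can be replaced by their background values at the cost of $O(\ve_1)\norm W^2$. For the term $R\,\mathcal G(D)W$, this is seen by writing $(\mathcal G-G)(D)W$ in divergence form, since $R$ has order $-1$. Apart from the terms containing $f$, what remains is the quadratic form of a Fourier multiplier. Its symbol is the matrix in (iii), plus $O(|\zeta|^{-1})$.

Let $\flat$ denote the projection on frequencies $|\zeta|\le\zeta_0$, with $\zeta_0$ large and fixed. For small $\ve_1$ and some $c_2>0$, Plancherel's theorem gives
\begin{align*}
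\mathcal I'(x)&\ge c_2\norm{W(x)}^2-C\|W^\flat(x)\|^2-C\norm{f(x)}^2,\\
\mathcal I(x_b)&\ge c_2\norm\varphi_{H^1}^2-C\|\varphi^\flat\|^2-C\norm{f_0}^2,\\
\mathcal I(L)&\le C\|W^\flat(L)\|^2+C\norm{f_1}^2.
\end{align*}
These use (iii), (i) and (ii) respectively. Integrating in $x$, we get
\begin{equation}\label{high}
\norm W+\norm\varphi_{H^1}\le C\big(\Lambda+\sup_x\|W^\flat(x)\|+\|\varphi^\flat\|\big).
\end{equation}

\emph{Step 3: low frequencies.} The pair $(W^\flat,\varphi^\flat)$ solves the problem with background coefficients and a source $\tilde f$. The divergence form again gives $\|\tilde f\|\le\norm f+C\ve_1\norm W$. After Fourier transformation, variation of constants yields
\[
\hat f_1=\Delta(\vs+i\omega,k)\,\hat\varphi+O\big(|\hat f_0|+\|\hat{\tilde f}\|_{L^2(x_b,L)}\big),\qquad|\zeta|\le\zeta_0.
\]
By the D-Condition, $|\Delta|$ is bounded below on this compact set of frequencies. Hence
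\[
\sup_x\|W^\flat(x)\|+\|\varphi^\flat\|\le C(\Lambda+\ve_1\norm W).
\]
For small $\ve_1$, this and \eqref{high} prove \eqref{est}.
\end{proof}

\subsection{Local solutions}
We recall two known results.

The supersonic system is symmetric hyperbolic both in $t$ and in $x$, and all disturbances leave $[0,x_b+h_b]\times\T$ within a bounded time $T_0$. By the semi-global theory of such systems (cf.~\cite{BS}), for small $\ve$ the flow $U^-$ exists there and is smooth for all $t\ge0$. It satisfies $\norm{U^--U_b^-}_{C^5}\le C\ve$. For $t\ge T_0$, the state $U^-(t)$ depends only on $U_{\rm en}$ during $[t-T_0,t]$.

Every shock in a polytropic gas satisfies Majda's uniform stability condition \cite{Majda}, \cite[Chapter 15]{BS}. The exit is noncharacteristic, and by \eqref{exit} its boundary condition is maximal strictly dissipative. The two boundaries are disjoint, so finite speed of propagation lets us treat them separately. The local existence theorem, the $H^s$ estimate with $s=4$, and the continuation criterion for such problems (\cite{Majda}, \cite[Section 4]{Met}, \cite[Chapters 11 and 12]{BS}) give the following statement. It does not use the D-Condition.

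\begin{proposition}\label{prop:loc}
For admissible data of small size $\ve$, Problem (T1) has a unique smooth solution on a maximal interval $[0,T^*)$. There are $\ve_2,C_2>0$ such that if $0\le t_0<T^*$ and
\[
\Lambda\triangleq\norm{W(t_0)}_{H^4(\Omega)}+\norm{\psi(t_0)}_{H^5(\T)}+\ve\le\ve_2,
\]
then $T^*>t_0+2$ and
\[
\norm W_{H^4((t_0,t_0+2)\times\Omega)}+\norm\psi_{H^5((t_0,t_0+2)\times\T)}\le C_2\Lambda.
\]
\end{proposition}

\subsection{Global existence}
Put $E_j=\norm W_{H^4(\Omega_j)}^2+\norm\psi_{H^5(\Sigma_j)}^2$. If $E_j$ and $\ve$ are small, we apply Proposition \ref{prop:loc} at a time $t_0\in(j,j+1)$ given by the mean value theorem. The solution then extends beyond $j+2$, and
\begin{equation}\label{H1}
E_{j+1}\le C_3(E_j+\ve^2).
\end{equation}
Fix $\vs_1>0$ with $e^{2\vs_1}>C_3$. We claim that if $E_i,\dots,E_j$ are small enough, then for $-\delta_1\le\vs\le\vs_1$,
\begin{equation}\label{H2}
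\sum_{l=i}^je^{-2\vs l}E_l\le C_4\Big(e^{-2\vs i}E_i+e^{-2\vs j}E_j+\ve^2\sum_{l=i}^je^{-2\vs l}\Big).
\end{equation}
Here $C_4>1$ and the required smallness do not depend on $i$ and $j$.

To see this, we may assume $j\ge i+2$. Since $H^4(\Omega_l)\subset W^{1,\infty}$, the coefficients of $\mathcal L$ on $[i,j+1]$, extended constantly in time, satisfy the hypothesis of Proposition \ref{prop:lin}. Let $\theta(t)$ be a cutoff supported in $(i,j+1)$ and equal to $1$ on $[i+1,j]$. Apply \eqref{est} to $\theta\p^n(W,\varphi)$ for $|n|\le4$.

The terms containing $\theta'$ give the first two terms on the right of \eqref{H2}. The background coefficients commute with $\p^n$. The Sobolev product inequalities therefore give
\[
\norm{[\p^n,\mathcal L]W}_{L^2(\Omega_l)}+\norm Q_{H^4(\Omega_l)}\le CE_l,\qquad \norm{Q_0}_{H^4(\Sigma_l)}\le C(E_l+\ve).
\]
The exit data are $O(\ve)$ in $H^4(\Sigma_l)$. The equation also gives $\norm{W_x-iG(D)W}_{H^3(\Omega_l)}\le CE_l$. Induction on the number of $x$-derivatives then yields
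\[
\norm W_{H^4(\Omega_l)}\le C\sum_{|n|\le4}\norm{\p^nW}_{L^2(\Omega_l)}+CE_l.
\]
We obtain \eqref{H2} with an additional term $C\sum e^{-2\vs l}E_l^2$, which is absorbed on the left. This proves the claim.

The next lemma removes the term $E_j$ from the right of \eqref{H2}.

\begin{lemma}\label{lem:seq}
Let $(E_l)_{l\ge0}$ be a nonnegative sequence satisfying \eqref{H2} for all $i\le j$ and all $\vs\in[-\delta_1,\vs_1]$.
\begin{itemize}
\item[(i)] If the sequence is infinite, $\ve=0$ and $\sum e^{-2\vs_1l}E_l<\infty$, then $E_l\le C_4e^{-2\delta_1l}E_0$.
\item[(ii)] If the sequence is finite and satisfies \eqref{H1}, then $E_l\le C_5(E_0+\ve^2)$, where $C_5$ depends only on $C_3,C_4,\delta_1,\vs_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $T_i=\sum_{l\ge i}e^{-2\vs l}E_l$ is finite for some $\vs\in[-\delta_1,\vs_1]$. Letting $j\to\infty$ in \eqref{H2} gives $T_i\le C_4(T_i-T_{i+1})$. So $T_i\le e^{-i/C_4}T_0$, and the series also converges with $\vs$ replaced by $\vs-1/(4C_4)$. In finitely many steps we reach $\vs=-\delta_1$, where $T_0\le C_4E_0$.

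(ii) Fix an integer $m\ge1$ with $C_4e^{-2\delta_1m}\le1/4$. We claim that there are $m_1\ge m$ and $\eta>0$ such that $E_{i+m}\le E_i/2$ whenever the sequence extends to the index $i+m_1$ and $\ve^2<\eta E_i$.

Otherwise, shift and normalize a family of counterexamples, and take a diagonal limit. This gives an infinite sequence satisfying \eqref{H1} and \eqref{H2} with $\ve=0$, for which $E_0=1$ and $E_m\ge1/2$. It has $E_l\le C_3^l$, so it contradicts (i).

If instead $\ve^2\ge\eta E_i$, then \eqref{H1} gives $E_{i+m}\le C\ve^2$. Thus $E_{i+m}\le\max(E_i/2,C\ve^2)$, except for the last $m_1$ indices $i$. This bounds the sequence along the multiples of $m$, up to a bounded distance from its end. A bounded number of applications of \eqref{H1} covers the other indices.
\end{proof}

Proposition \ref{prop:loc} gives $E_0\le C_6\ve^2$. Suppose that the solution exists on $[0,j+1]$, and that $E_l\le C_5(C_6+1)\ve^2$ for $l\le j$. If $\ve_0$ is small, it extends to $[0,j+2]$. By \eqref{H1}, $E_{j+1}$ is small enough for \eqref{H2} to hold up to the index $j+1$. Lemma \ref{lem:seq}(ii) then gives the same bound for $E_{j+1}$. By induction the solution is global and satisfies \eqref{bound}. It is a transonic shock solution because it stays close to $U_b$. This proves part 1).

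\subsection{Exponential convergence}
Take two solutions with the same boundary data for $t\ge T$. For $t\ge T+T_0$ they have the same $U^-$. Let $(\tilde W,\tilde\psi)$ be their difference, and let $\mathcal L$ be the operator of the first solution. By \eqref{T1} and \eqref{bound}, for these times we have pointwise
\begin{gather*}
|\mathcal L\tilde W|\le C\ve\big(|\tilde W|+|\tilde\psi|+|\p\tilde\psi|\big),\\
\big|\tilde W|_{x_b}-\mathsf B(\p)\tilde\varphi\big|\le C\ve\big(|\tilde\psi|+|\p\tilde\psi|\big),\qquad \tilde a|_L=0.
\end{gather*}
Apply \eqref{est} to $\theta(\tilde W,\tilde\varphi)$. For small $\ve_0$, the bounded sequence
\[
\tilde E_l=\|\tilde W\|_{L^2(\Omega_l)}^2+\|\tilde\psi\|_{H^1(\Sigma_l)}^2,\qquad l\ge T+T_0,
\]
satisfies \eqref{H2} without its last term. Lemma \ref{lem:seq}(i) gives $\tilde E_l\le C\ve^2e^{-2\delta_1(l-T)}$.

We interpolate with \eqref{bound}, and use $H^{7/2}(\Omega_l)\subset C^1$ and $H^{9/2}(\Sigma_l)\subset C^2$. This gives \eqref{decay} with $\delta=\delta_1/8$, and proves part 2).

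Finally, suppose that the boundary data are steady for $t\ge T$. Apply \eqref{decay} to the solution and its time translates by $h\in[0,1]$. The solution is then Cauchy in $C^1\times C^2$ as $t\to\infty$, and its time derivatives tend to zero, both at an exponential rate. The limit is a steady transonic shock solution. By \eqref{decay} it depends only on the steady boundary data, and it equals $U_b$ when they are unperturbed. This proves part 3), and with it Theorems \ref{thm2} and \ref{thm1}. \qed

\end{document}
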